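\documentclass[reqno,a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oB}{\overline{B}}
\newcommand{\uB}{\underline{B}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\OB}{Ob{\l}{\'o}j}

\begin{document}
\title[All Perkins Embeddings for a General Starting Law]{All Perkins Embeddings for a General Starting Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Brownian motion started at a point, Perkins' solution of the Skorokhod embedding problem has at once the smallest running maximum and the largest running minimum. For a general starting law the two objectives compete, and Grass constructed the solution which gives the maximum absolute priority.

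We determine all optimal compromises. Assuming only first moments, we prove that a solution is Pareto optimal for the laws of the maximum and the minimum if and only if, unless it stops at time zero, it is the hitting time of a two-sided barrier by the pair of running extrema. Such a solution is determined by these two laws. We also give explicit formulas for the barrier and for the law of the minimum of Grass' solution, and we characterize the marginals for which both extrema can be optimized simultaneously.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\lambda$ and $\mu$ are probability measures on $\R$ with finite first moments, $\lambda$ precedes $\mu$ in convex order, and $B$ is a Brownian motion with $B_0\sim\lambda$. By a \emph{solution} of the Skorokhod embedding problem we mean a finite stopping time $\tau$ such that
\begin{equation}
B_\tau\sim\mu\quad\text{and}\quad (B_{t\wedge\tau})_{t\ge0}\text{ is uniformly integrable.}\tag{SEP$_{\lambda,\mu}$}
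\end{equation}
Solutions exist, see \cite{Ob04,Co08}. If $\mu$ has a second moment, uniform integrability amounts to $\E[\tau]<\infty$. The stochastic basis may depend on the solution, and we identify two solutions when the pairs $(B,\tau)$ have the same law. We write $\oB$ and $\uB$ for the running maximum and minimum, and $\le_\st$ for first order stochastic dominance.

\subsection*{The Perkins Embedding and its Extensions}
For $\lambda=\delta_0$, Perkins \cite{Pe86} found a solution which makes $\oB_\tau$ stochastically smallest and $\uB_\tau$ stochastically largest. Cox and Hobson \cite{CoHo04} extended it to non-centred targets, and Cox and \OB{} \cite{CoOb11a} showed that it also maximizes the price of every double no-touch option.

For general $\lambda$, Hobson and Pedersen \cite{HoPe02} computed the smallest law of the maximum and attained it by a randomized rule. Several marginals are treated in \cite{BeCoHu20}. The work closest to ours is that of Grass \cite[Theorem 1]{Gr23}. For $\mu$ with finite second moment she obtained a solution which minimizes the law of $\oB_\tau$ and, among all minimizers, maximizes the law of $\uB_\tau$. It stops the mass $\lambda\wedge\mu$ at time $0$ and is otherwise the hitting time by $(\oB,\uB)$ of a so-called vh-barrier. It is the only solution of that form. The barrier comes from the monotonicity principle of \cite{BeCoHu17} and is not explicit.

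This settles the conflict between the two objectives entirely in favour of one of them. To treat them on an equal footing we write
\[
\sigma\preceq\tau\quad:\Longleftrightarrow\quad \oB_\sigma\le_\st\oB_\tau\ \text{ and }\ \uB_\sigma\ge_\st\uB_\tau ,
\]
and call a solution $\tau$ \emph{Pareto optimal} if every solution $\sigma\preceq\tau$ satisfies $\tau\preceq\sigma$.

\subsection*{Two-Sided Barriers}
A \emph{two-sided barrier} is a union $R=R_v\cup R_h$ of two Borel subsets of $\{(x,y):y\le x\}$ such that
\begin{itemize}
\item[(v)] $(x,y)\in R_v$ and $y\le y'\le x$ imply $(x,y')\in R_v$;
\item[(h)] $(x,y)\in R_h$ and $y\le x'\le x$ imply $(x',y)\in R_h$.
\end{itemize}
Thus $R$ consists of vertical and horizontal segments attached to the diagonal, with no relation between their lengths. The basic example, for extended real-valued functions with $a(z)\le z\le b(z)$, is
\[
R(a,b):=\{(x,y):a(x)<y\le x\}\cup\{(x,y):y\le x<b(y)\}.
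\]
The vh-barriers of \cite{Gr23} are the special case in which each horizontal segment, ending at $(y,y)$ say, comes with the whole half-line $\{y\}\times(-\infty,y]$. We say that a solution $\tau$ is \emph{of Perkins type} if, for some two-sided barrier $R$,
\[
\tau=\tau_R:=\inf\{t\ge0:(\oB_t,\uB_t)\in R\}\qquad\text{a.s.\ on }\{\tau>0\}.
\]
Our main result says that this geometric property is both necessary and sufficient for optimality.

\begin{thm}\label{thm:main}
For a solution $\tau$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\tau$ is of Perkins type.
\item $\tau$ is Pareto optimal.
\item The only solution $\sigma$ with $\sigma\preceq\tau$ is $\tau$ itself.
\end{enumerate}
In this case $P[\tau=0,B_0\in\cdot\,]=\lambda\wedge\mu$, so that $\tau$ is not randomized if $\lambda\perp\mu$. For every solution $\sigma$ there is a solution $\tau\preceq\sigma$ of Perkins type.
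\end{thm}

Grass' solution is one member of this family, and our method computes it. Let
\[
c(x):=\int(z-x)^+\,(\mu-\lambda)(dz)=\int(x-z)^+\,(\mu-\lambda)(dz).
\]
This function is continuous and nonnegative, and it vanishes at $\pm\infty$. Let $\hat c_x$ be the greatest convex minorant of the restriction of $c$ to $(-\infty,x]$. For $y\le x$ put
\begin{align*}
s(x)&:=\sup_{z<x}\frac{c(x)-c(z)}{x-z}, & u^*(x)&:=s(x+)+(\mu-\lambda)((x,\infty)),\\
\Gamma(y,x)&:=\hat c_x(y)+(x-y)u^*(x), & \Lambda(y,x)&:=\inf_{y\le z\le x}\Gamma(y,z).
\end{align*}

\begin{thm}\label{thm:explicit}
There is exactly one solution $\tau^*$ which minimizes the law of the maximum and, among all minimizers, maximizes the law of the minimum. It is of Perkins type with the vh-barrier $R(a^*,b^*)$, where
\[
a^*(x)=\inf\{y\le x:\Gamma(y,x)=\Lambda(y,x)\},\qquad b^*(y)=\sup\{x\ge y:\hat c_x(y)=c(y)\}.
\]
Moreover, for all $x,y\in\R$,
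\begin{align}
P[\oB_{\tau^*}\ge x]&=\mu([x,\infty))+s(x),\label{eq:lawmax}\\
P[\uB_{\tau^*}\le y]&=\mu((-\infty,y])+\int_y^\infty\frac{c(y)-\Lambda(y,z)}{(z-y)^2}\,dz.\label{eq:lawmin}
\end{align}
\end{thm}

Formula \eqref{eq:lawmax} is the bound of Hobson and Pedersen, and $b^*$ corresponds to their stopping boundary. The new formulas are \eqref{eq:lawmin} and the one for $a^*$.

Next we determine when Perkins' theorem survives in its original strength. Put $\tilde\lambda:=\lambda-\lambda\wedge\mu$ and $\tilde\mu:=\mu-\lambda\wedge\mu$. For a connected component $I$ of $\{c>0\}$ let
\[
I_0:=\{z\in I:\tilde\lambda(I\cap(-\infty,z))>0\text{ and }\tilde\lambda(I\cap(z,\infty))>0\}.
\]

\begin{thm}\label{thm:simultaneous}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Some solution $\tau$ satisfies $\tau\preceq\sigma$ for all solutions $\sigma$.
\item There is only one solution of Perkins type.
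\item $\tilde\mu(I_0)=0$ for every component $I$ of $\{c>0\}$.
\end{enumerate}
If they fail, there is a continuum of solutions of Perkins type.
\end{thm}

Condition (iii) is the dispersion assumption which Hobson and Klimmek \cite{HoKl15} used for the forward starting straddle, imposed separately on each irreducible component in the sense of \cite{BeJu16}.

Finally we consider costs which depend on the range $J_t:=[\uB_t,\oB_t]$. A function $\varphi$ of compact intervals is \emph{(strictly) increasing} if it is so with respect to inclusion. It is \emph{submodular} if
\[
\varphi(I\cup J)+\varphi(I\cap J)\le\varphi(I)+\varphi(J)\qquad\text{whenever }I\cap J\neq\emptyset.
\]
Examples with both properties are $\varphi([y,x])=f(x)-g(y)$ with $f,g$ increasing, and $\varphi([y,x])=h(x-y)$ with $h$ increasing and concave.

\begin{thm}\label{thm:costs}
Let $\varphi$ be continuous, bounded below, strictly increasing and submodular, and let $\E[\varphi(J_\tau)]$ be finite for some solution. Then exactly one solution minimizes $\E[\varphi(J_\tau)]$, and it is of Perkins type.

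Conversely, every solution of Perkins type is a weak limit of minimizers for costs $f(x)-g(y)$ with $f,g$ bounded, continuous and strictly increasing.
\end{thm}

Submodularity cannot be omitted, even for $\lambda=\delta_0$; see Section \ref{s:examples}.

The necessity of the barrier structure rests on the stop-go idea of Beiglb\"ock, Cox and Huesmann \cite{BeCoHu17}. A Pareto optimal solution need not come with a cost function, so we carry out the exchange of paths directly. Sufficiency needs a different argument. For vh-barriers it follows from a uniqueness theorem in the style of Loynes \cite{Lo70}, but many different two-sided barriers may embed the same $\mu$. We replace uniqueness by a maximum principle for the expected local time spent at one level before another level is crossed.

\subsection*{Outline of the Article}
Section \ref{s:setup} contains notation, compactness and the exchange of paths. In Section \ref{s:perkins} we show that a solution which is not of Perkins type can be improved. Section \ref{s:unique} proves the converse and with it Theorems \ref{thm:main} and \ref{thm:costs}. Theorems \ref{thm:explicit} and \ref{thm:simultaneous} are proved in Section \ref{s:extreme}, which ends with two examples.

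\section{Skorokhod Embedding with Two Objectives}\label{s:setup}

\subsection{Notation}
The filtration $(\G_t)$ of a solution satisfies the usual conditions. Let $H_x$, $H_x^+$ and $H_x^-$ be the infima of the times $t\ge0$ at which $B_t=x$, $B_t>x$ and $B_t<x$, respectively. We use two standard facts, often without comment.
\begin{itemize}
\item[(B1)] Immediately after a finite stopping time $\theta$, the path a.s.\ takes values on both sides of $B_\theta$. In particular $\uB_\tau<B_0<\oB_\tau$ a.s.\ on $\{\tau>0\}$. Also $H_x=H_x^+$ a.s.\ on $\{B_0\le x\}$, even if $x$ is a $\G_0$-measurable random level.
\item[(B2)] On $\{B_0<x\}$ the law of $\uB_{H_x}$ has no atoms.
\end{itemize}
For a solution $\tau$ and $y\le x$ we define the crossing probabilities
\begin{align*}
u_\tau(x)&:=P[B_0\le x<\oB_\tau], & U_\tau(y,x)&:=P[B_0\le x,\ H_x^+<\tau\wedge H_y^-],\\
d_\tau(y)&:=P[\uB_\tau<y\le B_0], & D_\tau(y,x)&:=P[B_0\ge y,\ H_y^-<\tau\wedge H_x^+].
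\end{align*}
Note that $u_\tau(x)=P[\oB_\tau>x]-\lambda((x,\infty))$. The reflection $B\mapsto-B$ interchanges maximum and minimum, $u$ and $d$, $U$ and $D$, and (v) and (h). Hence each statement below has a \emph{mirror image}.

\subsection{Existence of an Optimizer}
The following compactness argument goes back to Monroe \cite{Mo72}.

\begin{lem}\label{lem:compact}
The solutions form a convex and weakly compact set of laws on $C(\R_+)\times\R_+$. For every solution $\sigma$ there is a Pareto optimal solution $\tau\preceq\sigma$.
\end{lem}

\begin{proof}
Two solutions are mixed by tossing a coin at time $0$. By Doob's inequality,
\[
P[\tau>t]\le P\Big[\sup_{r\le t}|B_r|<n\Big]+\frac1n\int|z|\,\mu(dz),
\]
which gives tightness. Three properties pass to weak limits: $B_\tau\sim\mu$; for each $t$, the increments of $B$ after $t$ are independent of $((B_r)_{r\le t},\tau\wedge t)$; and $\E[(|B_{t\wedge\tau}|-n)^+]\le\int(|z|-n)^+\mu(dz)$ for all $t,n$. A limit is therefore a solution in the usual augmentation of the filtration generated by $(B_t,\tau\wedge t)$.

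The set $\{\tau:\tau\preceq\sigma\}$ is closed, and any minimizer of $\E[\arctan\oB_\tau-\arctan\uB_\tau]$ over it is Pareto optimal.
\end{proof}

\subsection{Exchange of Paths}\label{s:exchange}
Given a solution $\tau$, take an independent copy $(B',\tau',(\G'_t))$ on the product space, and put
\[
Z:=B'_{\tau'},\qquad J':=[\uB'_{\tau'},\oB'_{\tau'}],\qquad\rho:=H_Z .
\]
Thus $\rho$ is the first time at which $B$ visits the point where the copy stops. Let $(\cH_t)$ be the usual augmentation of $(\G_t\vee\G'_{\tau'})$. In this filtration $B$ is a Brownian motion and $\rho$ is a stopping time. On $\{\rho<\tau\}$ let $C:=\{B_t:\rho\le t\le\tau\}$.

\begin{lem}\label{lem:exchange}
Let $G\in\cH_\rho$ with $G\subseteq\{\rho<\tau\}$. There is a solution $\sigma$ such that
\begin{equation}\label{eq:exchange}
\E[\varphi(J_\tau)]-\E[\varphi(J_\sigma)]=\tfrac12\,\E\big[\varphi(J_\tau)+\varphi(J')-\varphi(J_\rho)-\varphi(J'\cup C);\,G\big]
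\end{equation}
for every Borel function $\varphi$ for which $\varphi(J_\tau)$ and the terms on the right are integrable.
\end{lem}

\begin{proof}
On $G$ we cut off the part of $B$ between $\rho$ and $\tau$ and attach it to the copy. Let $\sigma_1=\rho$ on $G$ and $\sigma_1=\tau$ elsewhere. This is an $(\cH_t)$-stopping time, and $B_{\cdot\wedge\sigma_1}$ is uniformly integrable since $\sigma_1\le\tau$. Define
\[
X_t:=\begin{cases}B'_{\tau'\wedge\frac t{1-t}},& t<1,\\ Z+1_G\,(B_{\tau\wedge(\rho+t-1)}-B_{\tau\wedge\rho}),&t\ge1.\end{cases}
\]
Then $X$ is a continuous uniformly integrable martingale in the filtration which equals $\G'_{\tau'\wedge t/(1-t)}$ for $t<1$ and $\cH_{\rho+t-1}$ for $t\ge1$. By the Dambis--Dubins--Schwarz theorem \cite[V.1.7]{ReYo99}, $X$ is a time change of a Brownian motion started in $\lambda$ and stopped at $\sigma_2:=\langle X\rangle_\infty$. This stopped Brownian motion is uniformly integrable and has the same range and terminal value as $X$.

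Off $G$, the two stopped paths have terminal values $B_\tau,Z$ and ranges $J_\tau,J'$. On $G$ they have terminal values $Z,B_\tau$ and ranges $J_\rho,J'\cup C$. So the equal mixture $\sigma$ of $\sigma_1$ and $\sigma_2$ embeds $\mu$ and satisfies \eqref{eq:exchange}.
\end{proof}

\section{Embeddings of Perkins Type}\label{s:perkins}

\subsection{The Barrier of a Solution}
The function $U_\tau(\cdot,x)$ is nonincreasing and $U_\tau(x,x)=0$. The longest segments which are not crossed before $\tau$ are therefore described by
\[
a_\tau(x):=\inf\{y\le x:U_\tau(y,x)=0\},\qquad b_\tau(y):=\sup\{x\ge y:D_\tau(y,x)=0\}.
\]
These functions are Borel, since by monotonicity it suffices to test rational values.

\begin{lem}\label{lem:barrier}
Let $\tau$ be a solution and let $a,b$ be Borel functions with $a_\tau(z)\le a(z)\le z\le b(z)\le b_\tau(z)$ for all $z$. Suppose that a.s.\ on $\{\tau>0\}$
\begin{equation}\label{eq:tips}
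\big(B_\tau=\oB_\tau\text{ and }a(B_\tau)\le\uB_\tau\big)\quad\text{or}\quad\big(B_\tau=\uB_\tau\text{ and }b(B_\tau)\ge\oB_\tau\big).
\end{equation}
Then $\tau$ is of Perkins type with barrier $R=R(a,b)$.
\end{lem}

\begin{proof}
We first show $\tau\le\tau_R$ a.s. For $r\in\Q$ let $A_r:=\{x>r:U_\tau(r,x)=0\}$. Choose a countable set $A_r^0\subseteq A_r$ which meets every interval $[x,x+\varepsilon)$ that $A_r$ meets. For instance, take a countable dense subset of $A_r$ together with the points isolated from the right.

Suppose that $a(\oB_t)<\uB_t$ for some $t<\tau$. Then $\oB_t\in A_r$ for some rational $r<\uB_t$. The level $\xi:=\inf(A_r\cap[B_0,\infty))$ is $\G_0$-measurable and $B_0\le\xi\le\oB_t$. So outside a null set $H_\xi^+=H_\xi\le t<\tau\wedge H_r^-$. As $x\mapsto H_x^+$ is right-continuous, some $x\in A_r^0$ satisfies $B_0\le x$ and $H_x^+<\tau\wedge H_r^-$. These are countably many null events. The mirror argument deals with the horizontal segments.

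Now we show $\tau_R\le\tau$ a.s.\ on $\{\tau>0\}$. By symmetry consider the first alternative in \eqref{eq:tips}. Write $z=B_\tau>B_0$ and take rationals $B_0<r<z<r'$. By (B1) we have $H_{r'}\downarrow\tau$ as $r'\downarrow z$. So for $r'$ close to $z$,
\[
\inf_{(r,r')}a\le a(z)\le\uB_\tau=\uB_{H_{r'}} .
\]
By (B2), almost surely the two outer terms differ for all rationals $B_0<r<r'$. Hence some $x\in(r,r')$ satisfies $a(x)<\uB_{H_{r'}}\le\uB_{H_x}$. This gives $\tau_R\le H_x\le H_{r'}$, and we let $r'\downarrow z$.
\end{proof}

\begin{lem}\label{lem:properties}
Let $\tau$ be of Perkins type, and for $y\in\R$ let $\kappa_y:=P[B_\tau\in\cdot\,,\ \uB_\tau<y<B_\tau]$. Then:
\begin{enumerate}[\upshape(a)]
\item $B_\tau\in\{\uB_\tau,\oB_\tau\}$ a.s.
\item For every $y$ we have $U_\tau(y,x)=0$ for $\kappa_y$-almost every $x$.
\item Condition \eqref{eq:tips} holds with $a=a_\tau$ and $b=b_\tau$.
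\item $P[\tau=0,B_0\in\cdot\,]=\lambda\wedge\mu$.
\item If $\tau$ is the equal mixture of two solutions, these coincide.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be a barrier for $\tau$. Let $V_y$ be the set of $x>y$ such that, for every $\varepsilon>0$, there is $x'\in[x,x+\varepsilon)$ with $(x',y)\in R_v$. It differs from a closed set by countably many points, so it is Borel. Let $W_x\subseteq(-\infty,x)$ be the mirror notion for $R_h$.

Consider a path with $0<\tau=\tau_R$. There are times $t_n\ge\tau$ with $t_n\to\tau$ such that the points $(\oB_{t_n},\uB_{t_n})$ all lie in $R_v$ or all lie in $R_h$. In the first case let $t_n'\le t_n$ be the first time at which $B$ attains the value $\oB_{t_n}$. By (v) the pair of extrema is in $R_v$ at time $t'_n$, so $\tau\le t_n'\le t_n$. It follows that $B_\tau=\oB_\tau$. By (v) again, $B_\tau\in V_y$ for all $y\in(\uB_\tau,B_\tau)$. In the second case $B_\tau=\uB_\tau$, and $B_\tau\in W_x$ for all $x\in(B_\tau,\oB_\tau)$. This proves (a) and shows that $\kappa_y$ is carried by $V_y$.

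Let $x\in V_y$. If $B_0\le x$ and $H_x^+<\tau\wedge H_y^-$, then before $\tau\wedge H^-_y$ the running maximum takes all values in some interval $[x,x+\varepsilon)$. By (v) this forces $\tau_R<\tau$, so $U_\tau(y,x)=0$. This is (b). Applying (b) and its mirror image at all rational levels, and using (a), we get (c).

Let $F:=\bigcup_{r\in\Q}(V_r\cup W_r)$. Almost surely on $\{\tau>0\}$ we have $B_\tau\in F$. There we also have $B_0\notin F$, because $B_0\in F$ implies $\tau_R=0$ by (B1). So for $\nu:=P[\tau=0,B_0\in\cdot\,]$, the nonnegative measures $\lambda-\nu$ and $\mu-\nu$ are mutually singular. This is (d).

In (e), both solutions are of Perkins type with the same barrier $R$. By (d), and since $\{\tau=0\}\in\G_0$, each of them stops at time $0$ with conditional probability $\frac{d(\lambda\wedge\mu)}{d\lambda}(B_0)$ given $B$. Otherwise it stops at $\tau_R$. This determines the law.
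\end{proof}

\subsection{Necessity of the Barrier Structure}

\begin{prp}\label{prp:necessity}
Let $\tau$ be a solution which is not of Perkins type. Then there is a solution $\sigma$ with $\E[\varphi(J_\sigma)]\le\E[\varphi(J_\tau)]$ for every increasing submodular Borel function $\varphi$ which is bounded below and satisfies $\E[\varphi(J_\tau)]<\infty$. The inequality is strict if $\varphi$ is strictly increasing. In particular $\tau$ is not Pareto optimal.
\end{prp}

\begin{proof}
The last assertion follows from the others by taking for $\varphi([y,x])$ the functions $1_{\{x>k\}}$, $1_{\{y<k\}}$ and $\arctan x-\arctan y$.

We apply Lemma \ref{lem:exchange} with $G=\{\rho<\tau,\ J_\rho\subseteq J'\}$. On $G$ we have $J'\cup C=J'\cup J_\tau$. By monotonicity and submodularity all terms in \eqref{eq:exchange} are integrable, and the integrand is at least $\varphi(J_\tau\cap J')-\varphi(J_\rho)\ge0$. So it is enough to show that a solution which satisfies
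\begin{equation}\label{eq:star}
J_\tau\cap J'=J_\rho\qquad\text{a.s.\ on }\{\rho<\tau,\ J_\rho\subseteq J'\}
\end{equation}
is of Perkins type. Note that \eqref{eq:star} is its own mirror image.

\smallskip
\emph{Step 1: For every $r\in\R$ the event}
\[
F:=\{B_0<r<\oB_\tau,\ \uB_{H_r}\le B_\tau<r\}
\]
\emph{is null.} We mark the corresponding events for the copy by a prime. On
\[
N:=F\cap F'\cap\{\uB_{H_r}\le Z,\ \uB_\rho\ge\uB'_{\tau'}\}
\]
we have $\rho<H_r<\tau$, $J_\rho\subseteq J'$ and $r\in(J_\tau\cap J')\setminus J_\rho$. So $P[N]=0$ by \eqref{eq:star}.

Suppose that $F_1:=F\cap\{B_\tau\le B_0\}$ is not null, and let $\nu:=P[B_\tau\in\cdot\,;F_1]$. The union of all non-degenerate compact $\nu$-null intervals is $\nu$-null. On $F_1$ the interval $[\uB_{H_r},B_0]$ is a.s.\ non-degenerate and contains $B_\tau$, so it a.s.\ has positive $\nu$-measure. Hence $F_1\cap F_1'\cap\{\uB_{H_r}\le Z\le B_0\}$ is not null. On this event $\uB_\rho=Z\ge\uB'_{\tau'}$, so it lies in $N$, a contradiction.

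Suppose that $F_2:=F\cap\{B_0<k<B_\tau\}$ is not null for some $k\in\Q$. By exchangeability, $F_2\cap F_2'\cap\{\uB'_{\tau'}\le\uB_\tau\}$ is not null. On this event $B_0<Z<r$, so $\rho<\tau$ and $\uB_\rho\ge\uB_\tau\ge\uB'_{\tau'}$. It too lies in $N$. This proves Step 1.

As a consequence,
\begin{equation}\label{eq:extremal}
B_\tau\in\{\uB_\tau,\oB_\tau\}\quad\text{a.s.}
\end{equation}
Indeed, let $\uB_\tau<B_\tau<\oB_\tau$. If the value $\uB_\tau$ is reached before the value $\oB_\tau$, then $F$ occurs for all rational $r<\oB_\tau$ close to $\oB_\tau$. The other order is excluded by the mirror image of Step 1.

\smallskip
\emph{Step 2: Almost surely on $\{\uB_\tau<B_\tau\}$ we have $U_\tau(\uB_\tau,B_\tau)=0$.} We prove this for the copy. By Fubini's theorem, for almost every realization of the copy, \eqref{eq:star} holds almost surely. Fix such a realization with $y:=\uB'_{\tau'}<z:=Z$, and let
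\[
A:=\{B_0\le z,\ H_z^+<\tau\wedge H_y^-\},\qquad\text{so that } P[A]=U_\tau(y,z).
\]
Almost surely on $A$ we have $\rho=H_z^+<\tau$ and $J_\rho=[\uB_\rho,z]\subseteq J'$, and $\uB_\rho>y$ by (B2). So \eqref{eq:star} gives $\uB_\tau=\uB_\rho$. By (B1) this rules out $B_0=z$. Step 1 with $r=z$ then gives $B_\tau\ge z$ a.s.\ on $A$.

Since $A\in\G_\rho$, the process $1_A(B_{\tau\wedge(\rho+t)}-z)$ is a uniformly integrable martingale. It starts at $0$ and has a nonnegative limit, so it vanishes. As $\rho<\tau$ on $A$, we conclude that $P[A]=0$.

\smallskip
By \eqref{eq:extremal}, Step 2 and its mirror image, condition \eqref{eq:tips} holds with $a=a_\tau$ and $b=b_\tau$. Lemma \ref{lem:barrier} completes the proof.
\end{proof}

\section{Optimality and Uniqueness}\label{s:unique}

\subsection{An Envelope Formula}
For a solution $\tau$ and $y\le x$ put
\begin{align*}
p_\tau(y,x)&:=\E[(y-B_\tau)^+;\ \oB_\tau>x], & \Gamma_\tau(y,x)&:=p_\tau(y,x)+(x-y)u_\tau(x),\\
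q_\tau(y,x)&:=\E[(B_\tau-x)^+;\ \uB_\tau<y], & T_\tau(y,x)&:=\E[B_\tau-y;\ B_\tau>x,\ \uB_\tau<y].
\end{align*}
The functions $p_\tau$ and $q_\tau$ are mirror images of each other.

Let $L^y$ denote local time at $y$. The variable $(y-B_{\tau\wedge H_x^+})^+$ vanishes on $\{\oB_\tau>x\}$ and equals $(y-B_\tau)^+$ elsewhere. Tanaka's formula and uniform integrability therefore give $c(y)-p_\tau(y,x)=\frac12\E[L^y_{\tau\wedge H_x^+}]$. Consequently
\begin{equation}\label{eq:tanaka}
p_\tau(y,x)\le c(y),\quad\text{with equality if and only if}\quad P[H_y<\tau\wedge H_x^+]=0.
\end{equation}
Equality holds for $y=x$. By monotonicity and reflection we obtain
\begin{equation}\label{eq:bounds}
p_\tau(x,x)=q_\tau(x,x)=c(x),\qquad 0\le p_\tau(y,x),\,q_\tau(y,x)\le c(x)\wedge c(y).
\end{equation}
The function $p_\tau(\cdot,x)$ is convex on $(-\infty,x]$, and its left derivative at $x$ is
\begin{equation}\label{eq:slope}
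P[B_\tau<x<\oB_\tau]=P[\oB_\tau\ge x]-\mu([x,\infty)).
\end{equation}
Finally, Fubini's theorem yields
\begin{align}
q_\tau(y,x)&=\int_x^\infty T_\tau(y,z)\,\frac{x-y}{(z-y)^2}\,dz\qquad(y<x),\label{eq:average}\\
P[\uB_\tau\le y]-\mu((-\infty,y])=P[\uB_\tau<y<B_\tau]&=\int_y^\infty\frac{c(y)-T_\tau(y,z)}{(z-y)^2}\,dz.\label{eq:minlaw}
\end{align}
For \eqref{eq:minlaw} we used $c(y)-T_\tau(y,z)=\E[B_\tau-y;\ \uB_\tau<y<B_\tau\le z]$.

The next proof starts from an optional stopping identity of the kind used in \cite{Ro93,CoOb15}.

\begin{prp}\label{prp:envelope}
For every solution $\tau$ and all $y\le x$,
\begin{equation}\label{eq:envelope}
T_\tau(y,x)\le\inf_{y\le z\le x}\Gamma_\tau(y,z).
\end{equation}
If $\tau$ is of Perkins type, then equality holds, and
\begin{equation}\label{eq:U}
(x-y)\,U_\tau(y,x)=\Gamma_\tau(y,x)-T_\tau(y,x).
\end{equation}
\end{prp}

\begin{proof}
By \eqref{eq:bounds} we have $T_\tau(y,y)=\Gamma_\tau(y,y)=c(y)$. Let $y<x$ and $\theta:=H_y^-\vee H_x^+$, so that $\{\theta<\tau\}=\{\uB_\tau<y,\ \oB_\tau>x\}$. We have $B_\theta=x$ if $H_y^-<H_x^+$, and $B_\theta=y$ otherwise. Optional stopping gives
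\[
\E[B_\tau-y;\ \theta<\tau]=(x-y)P[H_y^-<H_x^+<\tau]=(x-y)\big(u_\tau(x)-U_\tau(y,x)\big).
\]
We split the left side according to whether $B_\tau>x$, $B_\tau\in[y,x]$ or $B_\tau<y$. This gives
\[
\Gamma_\tau(y,x)-T_\tau(y,x)=(x-y)U_\tau(y,x)+\E[B_\tau-y;\ \uB_\tau<y\le B_\tau\le x<\oB_\tau]\ge0 .
\]
Since $T_\tau(y,\cdot)$ is nonincreasing, \eqref{eq:envelope} follows.

Let $\tau$ be of Perkins type. The last expectation vanishes by Lemma \ref{lem:properties}(a), which proves \eqref{eq:U}. By Lemma \ref{lem:properties}(b) the set
\[
Y:=\{z\in[y,x]:T_\tau(y,z)=\Gamma_\tau(y,z)\}
\]
contains $\kappa_y$-almost every point of $[y,x]$. It also contains $y$. For $z\in Y$,
\[
\Gamma_\tau(y,z)-T_\tau(y,x)=\int_{(z,x]}(w-y)\,\kappa_y(dw).
\]
Let $z^*=\sup Y$. If $z^*\in Y$, the right side vanishes at $z=z^*$. Otherwise $\kappa_y([z^*,x])=0$, and the right side tends to $0$ as $z\uparrow z^*$ within $Y$. So equality holds in \eqref{eq:envelope}.
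\end{proof}

\subsection{A Maximum Principle}

\begin{prp}\label{prp:sufficiency}
Every solution of Perkins type is Pareto optimal.
\end{prp}

\begin{proof}
Let $\tau$ be of Perkins type and let $\sigma\preceq\tau$. Put
\[
S:=\sup_{y\le x}\ \max\{p_\sigma(y,x)-p_\tau(y,x),\ q_\sigma(y,x)-q_\tau(y,x)\}.
\]
By \eqref{eq:bounds} we have $0\le S<\infty$. We claim that $S=0$.

Suppose that $S>0$. Our assumptions are invariant under reflection, so we may assume $S=\sup(q_\sigma-q_\tau)$. Since $u_\sigma\le u_\tau$ and $p_\sigma\le p_\tau+S$, we have $\Gamma_\sigma\le\Gamma_\tau+S$. Now \eqref{eq:envelope} holds for $\sigma$, and it holds with equality for $\tau$. Hence
\begin{equation}\label{eq:TS}
T_\sigma\le T_\tau+S .
\end{equation}
Choose $K>0$ with $c<S/2$ outside $[-K,K]$. Then choose $K'>K$ with
\[
\int_{(K',\infty)}(w+K)\,\mu(dw)\le S/2.
\]
Consider any $y\le x$ with $q_\sigma(y,x)-q_\tau(y,x)\ge S/2$. By \eqref{eq:bounds} we have $x,y\in[-K,K]$. Since $q_\sigma(y,x)\le c(y)$ and $q_\tau(y,x)\ge c(y)-(x-y)$, we also have $x-y\ge S/2$.

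The kernel in \eqref{eq:average} is a probability density on $(x,\infty)$. It gives $(K',\infty)$ the mass
\[
\frac{x-y}{K'-y}\ge\frac{S}{2(K+K')} .
\]
For $z>K'$ we have $T_\sigma(y,z)-T_\tau(y,z)\le T_\sigma(y,z)\le S/2$. Using \eqref{eq:TS} for the remaining $z$, we obtain
\[
q_\sigma(y,x)-q_\tau(y,x)\le S-\frac{S^2}{4(K+K')} .
\]
This bound does not depend on $(y,x)$, so it contradicts $S=\sup(q_\sigma-q_\tau)$.

Thus $S=0$. In particular $p_\sigma(\cdot,x)\le p_\tau(\cdot,x)$ on $(-\infty,x]$, with equality at $x$. Comparing the left derivatives \eqref{eq:slope} gives $P[\oB_\sigma\ge x]\ge P[\oB_\tau\ge x]$ for all $x$. Together with the mirror image, this says $\tau\preceq\sigma$.
\end{proof}

\subsection{Uniqueness}
We obtain uniqueness by mixing two optimizers, a device also used in \cite{BeJu16,BeCoHu20}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prp:necessity} and \ref{prp:sufficiency} show that (i) and (ii) are equivalent. Clearly (iii) implies (ii). Assume (ii) and let $\sigma\preceq\tau$. Then $\sigma$, $\tau$ and their equal mixture all have the same law of the maximum and the same law of the minimum. So the mixture is Pareto optimal, hence of Perkins type, and Lemma \ref{lem:properties}(e) gives $\sigma=\tau$. The remaining assertions are Lemma \ref{lem:properties}(d) and Lemma \ref{lem:compact}.
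\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:costs}]
A minimizer exists by Lemma \ref{lem:compact} and lower semicontinuity. Every minimizer is of Perkins type by Proposition \ref{prp:necessity}. The minimizers form a convex set, so by Lemma \ref{lem:properties}(e) there is only one.

The converse is a density statement in the spirit of Arrow, Barankin and Blackwell \cite{ArBaBl53}. Let $\tau$ be of Perkins type and let $\gamma$ be the standard normal law. Write $\Phi_\sigma(z)=P[\oB_\sigma>z]$ and $\Psi_\sigma(z)=P[\uB_\sigma<z]$. For $\varepsilon>0$ let $\sigma_\varepsilon$ minimize the weakly continuous functional
\[
\sigma\mapsto\int\Big[\big((\Phi_\sigma-\Phi_\tau)^+\big)^2+\big((\Psi_\sigma-\Psi_\tau)^+\big)^2+\varepsilon(\Phi_\sigma+\Psi_\sigma)\Big]\,d\gamma .
\]
Differentiating along mixtures shows that $\sigma_\varepsilon$ also minimizes $\int\Phi_\sigma\,df+\int\Psi_\sigma\,dg$, where
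\[
df=\big(2(\Phi_{\sigma_\varepsilon}-\Phi_\tau)^++\varepsilon\big)\,d\gamma,\qquad dg=\big(2(\Psi_{\sigma_\varepsilon}-\Psi_\tau)^++\varepsilon\big)\,d\gamma .
\]
Up to a constant this is $\E[f(\oB_\sigma)-g(\uB_\sigma)]$. The value of the first functional at $\tau$ is at most $2\varepsilon$. Hence every limit point $\sigma$ of $\sigma_\varepsilon$ as $\varepsilon\downarrow0$ satisfies $\sigma\preceq\tau$, and so equals $\tau$ by Theorem \ref{thm:main}.
\end{proof}

\section{The Extreme Solutions}\label{s:extreme}

\subsection{Giving Priority to the Maximum}
We first identify the solutions of Perkins type which have the smallest maximum. The convex minorant below is a form of the tangent construction of \cite{HoPe02}. Such minorants also describe shadow measures and their relation to barriers \cite{BeHoNo22,BrHu21}.

\begin{prp}\label{prp:max}
For a solution $\tau$ of Perkins type the following are equivalent.
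\begin{enumerate}[\upshape(a)]
\item $\tau$ minimizes $\E[\arctan\oB_\tau]$ among all solutions.
\item $u_\tau(B_\tau)=0$ a.s.\ on $\{B_\tau<\oB_\tau\}$.
\item $p_\tau(y,x)=\hat c_x(y)$ for all $y\le x$.
\item $\oB_\tau\le_\st\oB_\sigma$ for all solutions $\sigma$.
\end{enumerate}
In this case, for every $x$,
\begin{equation}\label{eq:contact}
\hat c_x(B_\tau)=c(B_\tau)\qquad\text{a.s.\ on }\{B_\tau<x<\oB_\tau\}.
\end{equation}
\end{prp}

\begin{proof}
(a)$\Rightarrow$(b). Apply Lemma \ref{lem:exchange} with $G=\{B_0\le Z,\ \rho<\tau\}$ and $\varphi([y,x])=\arctan x$. On $G$ we have $\oB_\rho=Z<\oB_\tau=\max C$ a.s. So the integrand in \eqref{eq:exchange} equals $\arctan(\oB_\tau\wedge\oB'_{\tau'})-\arctan Z$. It is nonnegative, and it is positive if $Z<\oB'_{\tau'}$. Hence
\[
0=P[G,\ Z<\oB'_{\tau'}]=\E[u_\tau(Z);\ Z<\oB'_{\tau'}].
\]

(b)$\Rightarrow$(c). Fix $x$ and let $\kappa:=P[B_\tau\in\cdot\,,\ B_\tau<x<\oB_\tau]$, so that $p_\tau(y,x)=\int(y-w)^+\kappa(dw)$. For $\kappa$-almost every $y$ we have $u_\tau(y)=0$ by (b), and $D_\tau(y,x)=0$ by the mirror image of Lemma \ref{lem:properties}(b). Together these give $P[H_y<\tau\wedge H_x^+]=0$, so $p_\tau(y,x)=c(y)$ by \eqref{eq:tanaka}. By continuity and \eqref{eq:bounds} this equality holds on the closed set $Y:=\operatorname{supp}\kappa\cup\{x\}$.

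Since $p_\tau(\cdot,x)\le\hat c_x\le c$, all three functions agree on $Y$. This proves \eqref{eq:contact}. On a bounded gap of $Y$ the function $p_\tau(\cdot,x)$ is affine and $\hat c_x$ is convex, so they agree there too. If $Y$ has a least element $y_0$, then $p_\tau(\cdot,x)=0$ on $(-\infty,y_0]$. The same is true of $\hat c_x$, because it is nonnegative, vanishes at $y_0$, and is nondecreasing, being convex and bounded on a left half-line.

(c)$\Rightarrow$(d). For any solution $\sigma$, the function $p_\sigma(\cdot,x)$ is a convex minorant of $c$ on $(-\infty,x]$. So it lies below $p_\tau(\cdot,x)$, with equality at $x$. Now compare the left derivatives \eqref{eq:slope}.

The implication (d)$\Rightarrow$(a) is obvious.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Lemma \ref{lem:compact} and Theorem \ref{thm:main}, some solution $\tau^*$ of Perkins type minimizes $\E[\arctan\oB_\tau]$. It has all the properties in Proposition \ref{prp:max}.

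The left derivative of $\hat c_x$ at $x$ is $s(x)$. It is at least $s(x)$ since $\hat c_x\le c$ with equality at $x$. It is at most $s(x)$ since the line through $(x,c(x))$ with slope $s(x)$ lies below $c$ on $(-\infty,x]$. So \eqref{eq:slope} gives \eqref{eq:lawmax}. It follows that $s(x+)$ exists, that $u_{\tau^*}=u^*$, and that $\Gamma_{\tau^*}=\Gamma$. Proposition \ref{prp:envelope} yields $T_{\tau^*}=\Lambda$, and \eqref{eq:minlaw} gives \eqref{eq:lawmin}.

If $\sigma$ is any solution with the same law of the maximum, then $\Gamma_\sigma\le\Gamma$, and hence $T_\sigma\le\Lambda$ by \eqref{eq:envelope}. By \eqref{eq:minlaw} we get $\uB_\sigma\le_\st\uB_{\tau^*}$. So $\tau^*$ has the stated optimality property. It is unique by Theorem \ref{thm:main}(iii).

It remains to identify the barrier. By \eqref{eq:U} we have $a^*=a_{\tau^*}$. If $y<x$ and $\hat c_x(y)=c(y)$, then \eqref{eq:tanaka} gives $D_{\tau^*}(y,x)=0$ and $u_{\tau^*}(y)=0$. The first equality shows $b^*\le b_{\tau^*}$. The second shows that $a^*(y)=-\infty$ whenever $b^*(y)>y$, so $R(a^*,b^*)$ is a vh-barrier. By \eqref{eq:contact} for rational $x$, we have $b^*(B_{\tau^*})\ge\oB_{\tau^*}$ a.s. Together with Lemma \ref{lem:properties}(c) this gives \eqref{eq:tips} for $(a^*,b^*)$, and Lemma \ref{lem:barrier} applies.
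\end{proof}

\subsection{Simultaneous Optimization}

\begin{proof}[Proof of Theorem \ref{thm:simultaneous}]
If $\tau$ is as in (i), every solution of Perkins type equals $\tau$ by Theorem \ref{thm:main}(iii). Conversely, (ii) implies (i) by the last assertion of Theorem \ref{thm:main}.

For any solution, $c(z)=\frac12\E[L_\tau^z]$. So $c(z)=0$ implies $P[H_z<\tau]=0$. Applying this to a countable dense subset of $\{c=0\}$, we see that a.s.\ on $\{\tau>0\}$ the interior of $J_\tau$ lies in one component of $\{c>0\}$. This component contains $B_0$. If $\tau$ is of Perkins type, then $B_0$ and $B_\tau$ have the laws $\tilde\lambda$ and $\tilde\mu$ on $\{\tau>0\}$, by Lemma \ref{lem:properties}(d).

\smallskip
(iii)$\Rightarrow$(i). Let $\tau$ be of Perkins type. Since (iii) is invariant under reflection, it suffices to verify condition (b) of Proposition \ref{prp:max}. The following statements hold a.s.\ on $\{B_\tau<\oB_\tau\}$, where $y:=B_\tau=\uB_\tau<B_0$.

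If $c(y)=0$, then $u_\tau(y)=0$. Otherwise $y$ and $B_0$ lie in the same component $I$. As $B_0\in\operatorname{supp}\tilde\lambda$, we have $\tilde\lambda(I\cap(y,\infty))>0$. By (iii) we have $y\notin I_0$, so $\tilde\lambda(I\cap(-\infty,y))=0$. Also $\tilde\lambda(\{y\})=0$, because $\tilde\lambda\perp\tilde\mu$. A path which crosses a level in $I$ starts in $I$, so $u_\tau(y)\le\tilde\lambda(I\cap(-\infty,y])=0$.

\smallskip
(i)$\Rightarrow$(iii). The solution $\tau$ in (i) is of Perkins type. Let $N:=\{z:d_\tau(z)=0\}$. By Proposition \ref{prp:max} and its mirror image, almost surely
\[
u_\tau(B_\tau)=0\ \text{ on }\{B_\tau<\oB_\tau\},\qquad B_\tau\in N\ \text{ on }\{B_\tau>\uB_\tau\}.
\]
Suppose that $\tilde\mu(I_0)>0$. After a reflection if necessary, there is then a point $y\in I_0$ with $u_\tau(y)=0$. The $\G_0$-measurable event $\{\tau>0,\ B_0\in I,\ B_0<y\}$ is not null. On it $\oB_\tau\le y$ a.s., and by the martingale property $B_\tau>B_0$ with positive probability. So $N$ meets $I\cap(-\infty,y]$, and
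\[
z^*:=\sup\big(N\cap(-\infty,y]\big)\in I .
\]
Almost surely on $\{B_0\le z^*\}$ we have $B_\tau\le y$, and either $B_\tau\le B_0$ or $B_\tau\in N$. Hence $B_\tau\le z^*$ there, and uniform integrability gives $\oB_\tau\le z^*$. Almost surely on $\{B_0\ge z^*\}$ we have $\uB_\tau\ge z^*$, by the definition of $N$. Therefore $c(z^*)=p_\tau(z^*,z^*)=0$, contradicting $z^*\in I$.

\smallskip
Finally suppose that (i) fails. The points $(\E[\arctan\oB_\tau],-\E[\arctan\uB_\tau])$ form a compact convex subset of $\R^2$. By Theorem \ref{thm:explicit} and its mirror image, a solution which minimizes both coordinates would satisfy (i). So this set has no least element, and its minimal points form a non-degenerate arc. Each of them comes from a Pareto optimal solution.
\end{proof}

\subsection{Two Examples}\label{s:examples}
The first example is the one in \cite[Section 4.3]{Gr23}, with the common mass removed. Let
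\[
\lambda=\tfrac12(\delta_{-1}+\delta_1),\qquad\mu=\beta\delta_0+\tfrac{1-\beta}2(\delta_{-2}+\delta_2),\qquad0<\beta<\tfrac12 .
\]
Here $I=(-2,2)$ and $0\in I_0=(-1,1)$, so no solution optimizes both extrema.

Every solution stops on reaching $\pm2$. If it is of Perkins type, Lemma \ref{lem:properties} shows that it can stop at $0$ only at time $H_0$. It does so when the minimum exceeds a threshold $a(0)$ for paths from $-1$, and when the maximum is below a threshold $b(0)$ for paths from $1$. Let $\beta_+$ and $\beta_-$ be the masses stopped in these two ways. By the gambler's ruin formula, the Pareto optimal solutions are exactly those given by
\[
a(0)=-\frac1{1-2\beta_+},\qquad b(0)=\frac1{1-2\beta_-},\qquad\beta_\pm\in[0,\tfrac14],\quad\beta_++\beta_-=\beta .
\]
The trade-off can be read off from
\[
u_\tau(x)=\frac{1-4\beta_+}{2(x+2)},\qquad d_\tau(-x)=\frac{1-4\beta_-}{2(x+2)}\qquad(0\le x<1).
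\]
The solution $\tau^*$ is the endpoint $\beta_+=\beta\wedge\frac14$. By Theorem \ref{thm:costs} and symmetry, the expected range $\E[\oB_\tau-\uB_\tau]$ is minimized only by $\beta_+=\beta_-$. This solution is neither $\tau^*$ nor its mirror image.

The second example shows that Theorem \ref{thm:costs} fails without submodularity. It reflects the difference between double touch and double no-touch options, see \cite{CoOb11b}. Let $\lambda=\delta_0$ and let $\mu$ be uniform on $\{\pm1,\pm3\}$. By Theorem \ref{thm:simultaneous} there is a single solution of Perkins type. It stops at $H_1$ if $\uB_{H_1}>-\frac13$, at $H_{-1}$ if $\oB_{H_{-1}}<\frac13$, and otherwise at $H_{-3}\wedge H_3$. With positive probability it has both $\oB_\tau>2$ and $\uB_\tau<-2$.

This never happens for the solution which first runs to $\pm2$ and then to the next point of $\{\pm1,\pm3\}$. For small $\varepsilon>0$ the latter solution is therefore strictly better for the strictly increasing cost
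\[
\varphi([y,x])=(x-2)^+(-2-y)^++\varepsilon(x-y).
\]
In particular, Perkins' theorem needs an assumption beyond monotonicity when it is phrased for joint costs of the two extrema, as in \cite[Section 3.1]{Gr23}.

\end{document}
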